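\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Fatou's theorem over the field of Mahler power series\\
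and criteria for regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fatou proved that an algebraic power series with integer coefficients which
converges in the unit disc is rational. For $k$ a prime power, we prove that
this remains true when rational functions are replaced by $k$-Mahler power
series. It follows that an integer power series is $k$-regular exactly when
its coefficients grow at most polynomially and it is algebraic over the field
generated by all $k$-Mahler series. We also give a criterion for regularity of
solutions of nonlinear Mahler equations of any order.
\end{abstract}

\section{Introduction}

We begin with the known criteria for regularity of solutions of linear Mahler
equations. We then turn to series for which no such equation is given in
advance.

\subsection{Regular and Mahler power series}

Let $k\geq2$ be an integer and let $f(z)=\sum a_nz^n\in\C[[z]]$.

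\begin{definition}
The series $f$ is \emph{$k$-automatic} if there are only finitely many
sequences of the form $(a_{k^sn+r})_{n\geq0}$ with $s\geq0$ and $0\leq r<k^s$.
It is \emph{$k$-regular} if these sequences span a space of finite dimension.
It is \emph{$k$-Mahler} if $f(z),f(z^k),f(z^{k^2}),\dots$ are linearly
dependent over $\C(z)$.
\end{definition}

Regular series were introduced by Allouche and Shallit \cite{AS}. They form a
ring, and their coefficients are bounded by a polynomial in $n$. Becker
\cite{Becker} proved that they are Mahler series and asked how to recognise
them by their equations. His conjecture was proved for a subclass by
Kisielewski \cite{Kis}, and in general by Bell, Chyzak, Coons and Dumas
\cite{BCCD}. Adamczewski, Bell and Smertnig \cite[Theorems 1.1 and 1.2]{ABS}
then found a criterion in terms of the coefficients alone. For integer
coefficients it reads as follows.

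\begin{theorem}[Adamczewski, Bell, Smertnig]\label{thm:ABS}
Let $f=\sum a_nz^n\in\Z[[z]]$ be $k$-Mahler. For one of the five functions
$\varphi(n)=n$, $\log^2n$, $\log n$, $\log\log n$, $1$, the quantity
$\log(2+|a_n|)$ is $O(\varphi(n))$ but not $o(\varphi(n))$. The series $f$ is
$k$-regular if and only if $(a_n)$ is polynomially bounded, and $k$-automatic
if and only if $(a_n)$ is bounded.
\end{theorem}

\subsection{Algebraic operations and Fatou's theorem}

Each of these criteria starts from a linear Mahler equation. Such an equation
is usually lost when one divides two regular series or extracts a root. Thus
the criteria do not say when the inverse of a regular series is regular, a
question which goes back to \cite{AS}.

For rational functions, problems of this kind are settled by a theorem of Fatou
\cite{Fatou}: a series in $\Z[[z]]$ which is algebraic over $\C(z)$ and
converges for $|z|<1$ is rational. Our main result is the corresponding
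statement for Mahler series. Let $\M_k\subset\C((z))$ be the field generated by
all $k$-Mahler series with complex coefficients.

\begin{theorem}\label{thm:main}
Let $k$ be a prime power. If $h\in\Z[[z]]$ is algebraic over $\M_k$ and
converges for $|z|<1$, then $h$ is $k$-Mahler.
\end{theorem}

\begin{corollary}\label{cor:criterion}
Let $k$ be a prime power. All the conclusions of Theorem \ref{thm:ABS} hold for
every series in $\Z[[z]]$ algebraic over $\M_k$. In particular, a series in
$\Z[[z]]$ is $k$-regular if and only if it is algebraic over $\M_k$ and its
coefficients are polynomially bounded.
\end{corollary}

The next statement resembles Ritt's theorem \cite{Ritt} on entire quotients of
exponential sums.

\begin{corollary}\label{cor:quotients}
Let $k$ be a prime power and let $f,g\in\Z[[z]]$ be $k$-regular, with $g(0)=1$.
\begin{enumerate}[(a)]
\item If $f/g$ has no pole in $|z|<1$, then it is $k$-Mahler. The quotient
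$f/g$ is $k$-regular if and only if its coefficients are polynomially bounded.
\item If $f=h^m$ with $h\in\Z[[z]]$, and $m$ divides the multiplicity of every
zero of $f$ in $|z|<1$, then $h$ is $k$-regular.
\item The ring of $k$-regular series in $\Z[[z]]$ is integrally closed in its
field of fractions.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} is also a transcendence criterion. For instance,
$\sum n!\,z^{2^n}$ belongs to none of the five classes of Theorem
\ref{thm:ABS}, so it is transcendental over $\M_2$. This series is a polynomial
modulo every positive integer, so its reductions give no sign of transcendence.

Part of the proof applies to arbitrary algebraic Mahler equations, and gives a
second criterion.

\begin{theorem}\label{thm:nonlinear}
Let $k$ be a power of a prime $p$ and let $f=\sum a_nz^n\in\Z[[z]]$ satisfy
\[
P\bigl(z,f(z),f(z^k),\dots,f(z^{k^m})\bigr)=0,
\qquad 0\neq P\in\Z[z,Y_0,\dots,Y_m].
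\]
Assume one of the following conditions:
\begin{enumerate}[(i)]
\item the series $\frac{\partial P}{\partial Y_0}(z,f(z),\dots,f(z^{k^m}))$ is
nonzero modulo $p$;
\item $f$ is $k$-automatic modulo every power of $p$.
\end{enumerate}
If $\log(2+|a_n|)\leq(\log n)^{o(1)}$, for example if $|a_n|$ is bounded by a
power of $\log n$, then $f$ is $k$-regular.
\end{theorem}

Condition (i) holds for every equation $f(z)=Q(z,f(z^k),\dots,f(z^{k^m}))$ in
which $Q$ is a polynomial with integer coefficients.

The proofs rest on the congruence $f(z^p)\equiv f(z)^p\pmod p$. They do not
cover bases with two distinct prime factors, for which we leave Theorem
\ref{thm:main} as a conjecture.

\subsection{Plan of this work}

We compare the $p$-adic and the archimedean size of determinants formed from
the coefficients. This idea, and the use of weights which Cartier operators
divide by $p$, come from Dwork \cite{Dwork}. The automatic behaviour of
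algebraic series modulo powers of $p$ was studied by Christol \cite{Chr86},
Denef and Lipshitz \cite{DL}, and Rowland and Yassawi \cite{RY}. Following
poles by means of valuations is the method of Dumas \cite{Dumas} and
Kisielewski \cite{Kis}. We use it on a field generated by Mahler series instead
of $\C(z)$.

Section \ref{sect:prelim} fixes the notation. Section \ref{sect:cartier} bounds
the rank of the sections of a solution of an algebraic Mahler equation modulo
$p^j$, and proves Theorem \ref{thm:nonlinear}. Section \ref{sect:estimates}
gives three estimates for a series algebraic over $\M_k$. Section
\ref{sect:valuations} recognises Mahler series by their poles. Section
\ref{sect:naive} shows that the hypotheses of our theorems cannot simply be
omitted. Theorem \ref{thm:main} and its corollaries are proved in Section
\ref{sect:criterion}.

\section{Preliminary definitions}\label{sect:prelim}

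Replacing $k$ by one of its powers does not change the classes of automatic,
regular and Mahler series; see \cite[Theorem 2.9]{AS} and
\cite[Proposition 8.1]{AB}. \emph{From now on $k=p$ is a prime}, and we drop
the prefix $k$-. We write $\ord$ for the order of vanishing at $z=0$.

\subsection{Sections and twists}

For a Laurent series $f=\sum a_nz^n$, the Mahler operator and the Cartier
operators are
\[
\Delta f=f(z^p),\qquad \Lambda_rf=\sum_na_{pn+r}z^n\quad(0\leq r<p).
\]
For a word $w=r_1\dots r_s$ put $\Lambda_w=\Lambda_{r_s}\cdots\Lambda_{r_1}$
and $[w]=r_1+r_2p+\dots+r_sp^{s-1}$. We call the series $\Lambda_wf$ the
\emph{sections} of $f$. We have
\begin{equation}\label{eq:cartier}
f=\sum_{|w|=s}z^{[w]}\Delta^s\Lambda_wf,\qquad
\Lambda_r(f\,\Delta g)=g\,\Lambda_rf.
\end{equation}

\begin{definition}
Let $\mu_s$ be the group of $p^s$-th roots of unity, and let
$\mu=\bigcup_s\mu_s$. For $\zeta\in\mu$, the \emph{twist} of $f\in\C((z))$ by
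$\zeta$ is $\tau_\zeta f=f(\zeta z)$.
\end{definition}

We have $\tau_\zeta\Delta=\Delta\tau_{\zeta^p}$, and only constants are fixed
by all twists. Every proper subgroup of $\mu$ is finite. Hence a finite orbit
of any action of $\mu$ is a fixed point.

\subsection{Limits of regular series}

Let $\cO$ be the $p$-adic completion of $\Z((z))=\Z[[z]][1/z]$. This is a
complete discrete valuation ring with uniformiser $p$ and residue field
$\F_p((z))$. The operators $\Delta,\Lambda_r$ and the identities
\eqref{eq:cartier} extend to $\cO$, and $\Delta f\equiv f^p\pmod p$.

Let $\cR$ be the set of series in $\Z((z))$ whose sections generate a finitely
generated abelian group. A section of $fg$ is a sum of products
$z^\epsilon\Lambda_uf\,\Lambda_vg$ with $\epsilon\in\{0,1\}$, so $\cR$ is a
ring. It contains $z^{\pm1}$, is stable under $\Delta$ and the $\Lambda_r$,
and satisfies $\cR\cap p\cO=p\cR$.

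Let $\kappa$ be the algebraic closure of $\F_p(z)$ in $\F_p((z))$. Christol's
theorem \cite{Chr79} says that $\kappa$ consists of the series with finitely
many sections. Lifting coefficients to $\{0,\dots,p-1\}$, we get
$\cR/p\cR=\kappa$. Therefore the closure $\cA$ of $\cR$ in $\cO$ is a complete
discrete valuation ring with uniformiser $p$ and residue field $\kappa$. It
contains every series which is automatic modulo all powers of $p$. Put
$\cK=\cA[1/p]$.

For a $\cK$-subspace $U\subset\cO[1/p]$, let $\overline U$ be the reduction of
$U\cap\cO$ modulo $p$. Lifts of $\kappa$-independent elements are
$\cK$-independent, so $\dim_\kappa\overline U\leq\dim_\cK U$.

\begin{lemma}\label{lem:closed}
If $1\in U$ and $\overline U=\kappa$, then $U=\cK$. In particular, $\cK$ is
algebraically closed in $\cO[1/p]$.
\end{lemma}

\begin{proof}
We have $U\cap\cO=\cA+p(U\cap\cO)$. Iterating and using that $\cA$ is closed
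gives $U\cap\cO=\cA$. If $U$ is a finite field extension of $\cK$, then
$\overline U$ is finite over $\kappa$, so it equals $\kappa$.
\end{proof}

\subsection{Mahler systems}

We need two more known results. The first is \cite[Th\'eor\`eme 31]{Dumas},
which is also stated in this form in \cite[Section 2]{BCCD}. The second is the
linear case of \cite[Theorem 4.3]{Nishioka}.

\begin{theorem}[Dumas]\label{thm:Dumas}
Every Mahler series is a quotient of two regular series.
\end{theorem}

\begin{theorem}[Nishioka]\label{thm:Nishioka}
Let $F\in\C[[z]]^m$ satisfy $\Delta F=BF$ with $B\in\mathrm{GL}_m(\C(z))$. There
is a constant $c$ such that $\ord Q(z,F)\leq cD^{m+1}$ whenever $D\geq1$, the
polynomial $Q$ has total degree at most $D$, and $Q(z,F)\neq0$.
\end{theorem}

\begin{lemma}\label{lem:system}
Let $h\in\Z[[z]]$ be algebraic of degree $\nu$ over $\M_p$. There exist a
column $F=(F_1,\dots,F_m)^T$ of regular series in $\Q[[z]]$, linearly
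independent over $\C(z)$, a matrix $A$ over $\Q[z]$ with $\det A\neq0$, and
rows $\ell_0,\dots,\ell_\nu\in\Q[z]^m$ with $\ell_\nu\neq0$, such that
\begin{equation}\label{eq:system}
F=A\,\Delta F,\qquad \sum_{i=0}^\nu(\ell_iF)\,h^i=0.
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{thm:Dumas} gives a relation $\sum_{i\leq\nu}g_ih^i=0$ with regular
$g_i\in\C[[z]]$ and $g_\nu\neq0$. The coefficients of a regular series are
computed by products of finitely many matrices. So the coefficients of the
$g_i$ lie in a finitely generated $\Q$-algebra. Map this algebra to a number
field, and then apply a $\Q$-linear form, choosing both maps so that $g_\nu$
stays nonzero. Regularity and the relation are preserved. We may thus assume
that $g_i\in\Q[[z]]$.

The $\Q[z]$-module generated by all sections of the $g_i$ is free of finite
rank and stable under the $\Lambda_r$. Let $F$ be a basis. It stays
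independent over $\C(z)$ because its coefficients are rational. Now
\eqref{eq:cartier} gives $F=A\Delta F$, and independence gives $\det A\neq0$.
\end{proof}

\section{Cartier operators modulo powers of $p$}\label{sect:cartier}

This section contains the arithmetic part of the argument. We show that, modulo
$p^j$, the sections of the series under study need only polynomially many
generators in $j$.

\begin{definition}\label{def:thin}
A series $f\in\Z[[z]]$ is \emph{thin} if there are a constant $C\geq1$ and a
closed additive subgroup $M\subset\cO$ containing $1$ and $f$ such that
\begin{enumerate}[(a)]
\item $\Lambda_r(M+fM)\subset M$ for $0\leq r<p$;
\item for each $j\geq2$, the image of $M$ in $\cO/p^j\cO$ is generated by at
most $j^C$ elements.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:thin}
Let $f\in\Z[[z]]$ satisfy $P(z,f,\Delta f,\dots,\Delta^mf)=0$, where
$P\in\Z[z,Y_0,\dots,Y_m]$. Suppose that the values of the derivatives
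$\partial P/\partial Y_i$ at this point are not all zero, and let $p^e$ be the
largest power of $p$ dividing all of them. If $f\in\cR+p^{e+1}\cO$, then $f$ is
thin.

In particular, every $f\in\cA\cap\Z[[z]]$ which satisfies such an equation with
$P\neq0$ is thin.
\end{proposition}

The second assertion follows from the first by taking $P$ of least total degree
in the $Y_i$. We prove the first in two steps.

\subsection{A closed system of series}

\begin{lemma}\label{lem:tuple}
Under the assumptions of Proposition \ref{prop:thin}, there is a tuple
$x=(x_1,\dots,x_d)\in\cO^d$ with $x_1=z$ and $f\in\Z[x]$ such that for all $i$
and $r$
\begin{equation}\label{eq:tuple}
\Lambda_rx_i=P_{i,r}(x)+p\,\Lambda_{w_{i,r}}\bigl(Q_{i,r}(x)\bigr),
\end{equation}
where $P_{i,r},Q_{i,r}$ are polynomials over $\Z$ and $w_{i,r}$ is a word.
\end{lemma}

\begin{proof}
Write $f=f_0+p^{e+1}u$ with $f_0\in\cR$ and $u\in\cO$. Expand the equation at
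$f_0$ and divide it by $p^{2e+1}$. The result is
\[
b+\sum_{i=0}^mb_i\Delta^iu+pQ_0(u,\dots,\Delta^mu)=0,
\]
where $Q_0$ is a polynomial over $\cR$ and the $b_i\in\cR$ are not all
divisible by $p$. The equation shows that $b\in\cR[1/p]\cap\cO=\cR$.

Let $l$ be the least index with $p\nmid b_l$. Multiply by an element of $\cR$
inverse to $b_l$ modulo $p$, and collect the terms divisible by $p$. This gives
\[
\Delta^lu=b'+\sum_{i>l}b_i'\Delta^iu+pQ(u,\dots,\Delta^mu),
\]
with $b'$, the $b_i'$ and the coefficients of $Q$ in $\cR$. Applying
$\Lambda_r\Lambda_0^l$ and using \eqref{eq:cartier}, we obtain
\[
\Lambda_ru=\Lambda_r\Lambda_0^lb'
+\sum_{i>l}(\Lambda_r\Lambda_0^lb_i')\,\Delta^{i-l-1}u
+p\,\Lambda_r\Lambda_0^l\,Q(u,\dots,\Delta^mu).
\]
For $i\geq1$, the series $\Lambda_r\Delta^iu$ is $\Delta^{i-1}u$ or $0$. So we
let $x$ consist of $z,u,\dots,\Delta^mu$ together with generators of the group
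generated by the sections of $f_0$, $b'$, the $b_i'$ and the coefficients
of~$Q$.
\end{proof}

\subsection{Weights}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Take $x$ as in Lemma \ref{lem:tuple}. Let $I$ be the ideal of all
$G\in\Z[X_1,\dots,X_d]$ with $G(x)\in p\cO$. Choose generators
$T_1=p,T_2,\dots,T_q$ of $I$ and put $t_l=T_l(x)$. Let $\lambda>0$ be a
parameter, to be fixed below. For real $n$, let $M_n$ be the group generated by
the monomials
\[
x^\alpha t^\beta\quad\text{with}\quad|\alpha|-\lambda|\beta|\leq n,
\]
and put
\[
N_n=\sum_{r=0}^{p-1}z^r\Delta M_{n-r/p}.
\]
Clearly $M_nM_{n'}\subset M_{n+n'}$ and $\Lambda_rN_n\subset M_n$. Since
$z^p=\Delta z$ and $z\in M_1$, we also have $N_nN_{n'}\subset N_{n+n'}$.

Choose $b\geq1$ exceeding the degree of each $P_{i,r}$ by at least one, and put
$a=dpb$. Choose $c\geq2a$ at least as large as the degree of each $Q_{i,r}$. We
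claim that if $\lambda$ is large enough, then
\begin{equation}\label{eq:weights}
M_n\subset N_{n/p+a}+p^j\cO\qquad\text{for all real }n\text{ and all }j\geq0.
\end{equation}
We use induction on $j$, the case $j=0$ being trivial. The constants
$c_1,c_2,c_3$ below depend neither on $j$ nor on $\lambda$.

Assume \eqref{eq:weights} for $j-1$. As $c/p+a\leq c$, the group
$M_c+p^{j-1}\cO$ is stable under the Cartier operators. Hence the last term of
\eqref{eq:tuple} lies in $pM_c+p^j\cO\subset M_{c-\lambda}+p^j\cO$. Put
$\tilde x_i=\sum_rz^r\Delta(P_{i,r}(x))$. Then
\begin{equation}\label{eq:tilde}
\tilde x_i\in N_b,\qquad x_i-\tilde x_i\in p\cO,\qquad
x_i-\tilde x_i\in N_{c+1-\lambda}+p^j\cO.
\end{equation}
We require $\lambda\geq c+1$, so that $x_i\in N_b+p^j\cO$.

Let $y$ be one of the finitely many elements $T_l(x)$ and $x_i^p-\Delta x_i$.
All of them lie in $p\cO$. Let $\tilde y$ be the corresponding element
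$T_l(\tilde x)$ or $\tilde x_i^p-\Delta x_i$. The difference $y-\tilde y$ is a
sum of terms of the form $x_i-\tilde x_i$ times a fixed polynomial in $x$ and
$\tilde x$. By \eqref{eq:tilde},
\[
\tilde y\in p\cO,\qquad y-\tilde y\in N_{c_1-\lambda}+p^j\cO.
\]
Expanding $\tilde y$ gives $\tilde y=\sum_rz^r\Delta(G_r(x))$ with fixed
polynomials $G_r$ over $\Z$. Since $G_r(x)=\Lambda_r\tilde y\in p\cO$, each
$G_r$ belongs to $I$. Expressing it through the $T_l$ shows that
$\tilde y\in N_{c_2-\lambda}$. Hence $y\in N_{c_3-\lambda}+p^j\cO$.

We also require $\lambda\geq2c_3$, so that $c_3-\lambda\leq-\lambda/p$. Modulo
$p^j$ we now have
\[
t_l\in N_{-\lambda/p},\qquad x_i^p\in N_1,\qquad x_i\in N_b.
\]
Dividing each exponent $\alpha_i$ by $p$ with remainder, we conclude that
$x^\alpha t^\beta\in N_{(|\alpha|-\lambda|\beta|)/p+a}+p^j\cO$. This proves
\eqref{eq:weights}.

Take $n_1\geq0$ with $f\in M_{n_1}$, put $n=n_1+2a$, and let $M$ be the closure
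of $M_n$. Since $(n+n_1)/p+a\leq n$, property (a) of Definition \ref{def:thin}
follows from \eqref{eq:weights}. A monomial of $M_n$ which is nonzero modulo
$p^j$ has $|\beta|<j$ and $|\alpha|\leq n+\lambda j$. There are $O(j^{d+q})$
such monomials, which gives (b).
\end{proof}

\subsection{Ranks and nonlinear equations}

\begin{lemma}\label{lem:rank}
Let $M$ and $C$ be as in Definition \ref{def:thin}. Form a matrix whose rows
list the coefficients of elements of $M\cap\Z[[z]]$ at given positions. If its
entries have absolute value at most $B$, where $B\geq3$, then its rank is
$O((\log B)^C)$.
\end{lemma}

\begin{proof}
Consider a nonzero minor of large size $R$, and put
$j=\lfloor(R/2)^{1/C}\rfloor$. Modulo $p^j$, its rows are integer combinations
of at most $R/2$ vectors. By multilinearity its $p$-adic valuation is at least
$jR/2$. Its absolute value is at most $(RB)^R$. Hence $j\log p\leq2\log(RB)$,
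and so $R^{1/C}=O(\log B)$.
\end{proof}

The following proof combines Lemma \ref{lem:rank} with a linear version of an
argument of Karp \cite{Karp} on finite automata.

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
In case (i), the reduction of $f$ modulo $p$ is a simple root of the reduction
of $P(z,Y,Y^p,\dots,Y^{p^m})$. So it lies in $\kappa$, and Proposition
\ref{prop:thin} applies with $e=0$. In case (ii) we have $f\in\cA$. In both
cases $f$ is thin.

Consider the matrix $(a_{[uv]})$ indexed by pairs of words. Its row $u$ lists
the coefficients of $\Lambda_uf$. Let $H_s$ be the submatrix with
$|u|,|v|\leq s$. By Lemma \ref{lem:rank} and the growth assumption, $H_s$ has
rank $o(s)$. So for each large $s$ there is an $i$ with $s\leq i<2s$ for which
$H_i$ and $H_{i+1}$ have the same rank.

Let $\rho_u$ be the row $u$ restricted to the columns $|v|\leq i$, and let $V$
be the row space of $H_i$. The equality of ranks has two consequences. First,
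$\rho_{ur}\in V$ for $|u|\leq i$ and $0\leq r<p$. Second, every linear relation
between the rows of $H_i$ also holds in the columns of length $i+1$. Hence
$\rho_u\mapsto\rho_{ur}$ defines a linear map $T_r\colon V\to V$. For
$w=r_1\dots r_l$, let $S_s(w)$ be the entry at the empty word $\varepsilon$ of
$T_{r_l}\cdots T_{r_1}\rho_\varepsilon$. The function $S_s$ has a linear
representation of dimension $o(s)$, and $S_s(w)=a_{[w]}$ for $|w|\leq s$.

A function on words with a linear representation of dimension $D$ is zero if it
vanishes on all words of length at most $D$ \cite[Chapter 2]{BR}. Thus
$S_s=S_{s+1}$ for all large $s$, and this function equals $a_{[w]}$ for every
$w$. The full matrix $(a_{[uv]})$ therefore has finite rank, which means that
$f$ is regular.
\end{proof}

\section{Series algebraic over Mahler series}\label{sect:estimates}

Let $h=\sum a_nz^n\in\Z[[z]]$ be algebraic over $\M_p$, and let $F$, $A$ and
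$\ell_i$ be as in Lemma \ref{lem:system}. Put
\[
g=\ell_\nu F,\qquad A_s=A(z)A(z^p)\cdots A(z^{p^{s-1}}),\qquad
K=\Qb(z),\qquad L=K(F).
\]
Then $F=A_s\Delta^sF$, and the entries of $A_s$ have degree $O(p^s)$. The
series $y=gh$ satisfies the monic equation
\begin{equation}\label{eq:monic}
y^\nu+\sum_{i<\nu}(\ell_iF)\,g^{\nu-1-i}y^i=0.
\end{equation}
Implied constants may depend on these data, but not on $s$.

\subsection{Reduction modulo powers of $p$}

The coefficients of $F$ may have unbounded powers of $p$ in their denominators,
so we cannot reduce \eqref{eq:system} directly. We use instead an elementary
form of the rigidity of Frobenius-stable subspaces, familiar from the
Dieudonn\'e--Manin classification.

\begin{lemma}\label{lem:hthin}
The series $h$ belongs to $\cA$ and is thin.
\end{lemma}

\begin{proof}
The field of fractions $\mathbf B$ of $\Z[[z]]$ is a subfield of both $\Q((z))$
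and $\cO[1/p]$. Let $W$ be the space of rows $w\in\mathbf B^m$ with $wF=0$. We
show that $W$ is defined over $\mathbf B\cap\cK$. We may assume that $W\neq0$.

Let $\pi$ be the vector of Pl\"ucker coordinates of $W$, scaled so that one
coordinate is $1$, and let $U$ be the $\cK$-span of its coordinates. The map
$w\mapsto(\Delta w)A^{-1}$ takes a basis of $W$ to a basis of $W$. Since
$\Q(z)\subset\cK$, it follows that $\Delta U\subset\gamma U$ for some
$\gamma\neq0$. By iteration, $\Delta^jU\subset\gamma_jU$. As $1\in U$, for
every $t\in U$ and every $j$ the element $\Delta^jt$ is a quotient of two
elements of $U$.

Let $t\in U\cap\cO$ have reduction $\bar t$. Scale such a quotient so that its
denominator is a unit of $\cO$, and reduce it. We find that $\bar t^{\,p^j}$ is
a quotient of two elements of $\overline U$. Suppose that $\bar t\notin\kappa$.
Then $\bar t$ is transcendental over $\kappa$, so the finitely generated
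extension $\kappa(\overline U)$ has a discrete valuation $v$, trivial on
$\kappa$, with $v(\bar t)\neq0$. This valuation takes only finitely many values
on the finite-dimensional space $\overline U$, whereas $p^jv(\bar t)$ is
unbounded. This contradiction gives $\overline U=\kappa$. By Lemma
\ref{lem:closed} we get $U=\cK$, as required.

We have $\sum h^i\ell_i\in W$ and $\ell_\nu\notin W$. Choose a linear form
$\phi$ over $\mathbf B\cap\cK$ which vanishes on $W$ but not at $\ell_\nu$.
Then $\sum\phi(\ell_i)h^i=0$ is a nontrivial equation over $\cK$. Lemma
\ref{lem:closed} gives $h\in\cK\cap\cO=\cA$.

Finally, all the $\Delta^jh$ are algebraic over $\Q(z,F)$, so they are
algebraically dependent over $\Q(z)$. By Proposition \ref{prop:thin}, $h$ is
thin.
\end{proof}

\subsection{Growth of the coefficients}

\begin{lemma}\label{lem:growth}
If $h$ converges for $|z|<1$, then $\log(2+|a_n|)=O(\log^8n)$.
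\end{lemma}

\begin{proof}
The $F_i$ are regular. By \eqref{eq:monic}, both $g$ and $gh$ are therefore
$O((1-|z|)^{-c})$ in the unit disc, for some $c$. The task is to bound $|g|$
from below near any given point.

Choose $\theta\in[1,2]$ so that $\det A$ and a fixed nonzero entry of
$\ell_\nu$ have no zeros on the circles $\Gamma_i$ of radius
$e^{-\theta/p^i}$, $i\geq0$. On $\Gamma_i$, these two polynomials have modulus
at least $e^{-O(i+1)}$. Let $s$ be large, and put $N=p^s$ and
$\ell=\ell_\nu A_s$. Then $g(z)=\ell(z)F(z^N)$. The identity
$\ell\adj(A_s)=\ell_\nu\det A_s$, in which $\|\adj A_s\|\leq e^{O(s)}$, gives
\begin{equation}\label{eq:lower}
\|\ell(z)\|\geq e^{-O(s^2)}\qquad(z\in\Gamma_s).
\end{equation}

Next, every row $q$ of complex polynomials of degree $O(N)$ satisfies
\begin{equation}\label{eq:norms}
\max_{\Gamma_s}\|q(z)\|\leq O(N)\max_{\Gamma_s}|q(z)F(z^N)|.
\end{equation}
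To see this, write $q=\sum_{r<N}z^rq_r(z^N)$, where the $q_r$ have bounded
degree. Averaging over rotations by $\mu_s$ shows that
$\max_{\Gamma_0}|q_rF|\leq e^\theta\max_{\Gamma_s}|q(z)F(z^N)|$. Because the
$F_i$ are independent over $\C(z)$, the left side is a norm on the
finite-dimensional space of possible rows $q_r$. It is thus equivalent to
$\max_{\Gamma_0}\|q_r\|$, and \eqref{eq:norms} follows.

Fix $z_0\in\Gamma_s$, put $J=\lfloor N/s^3\rfloor$, and let
\[
Q(z)=\Bigl(\frac1J\sum_{i=0}^{J-1}(z/z_0)^i\Bigr)^{s^3}.
\]
Then $\deg Q\leq N$ and $Q(z_0)=1$. On $\Gamma_s$ we have $|Q|\leq1$
everywhere, and $|Q|\leq2^{-s^3}$ where $|z/z_0-1|\geq4/J$. By
\eqref{eq:lower} and by \eqref{eq:norms} with $q=Q\ell$, the maximum of $|Qg|$
on $\Gamma_s$ is at least $e^{-O(s^2)}$. Since $|g|\leq e^{O(s)}$ on this
circle, the maximum is attained near $z_0$. So there is $z_1\in\Gamma_s$ with
\[
|z_1-z_0|=O(s^3/N),\qquad|g(z_1)|\geq e^{-O(s^2)}.
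\]

On the circle of radius $e^{-\theta/2N}$ we have $|g|,|gh|\leq B$ for some
$B=e^{O(s)}$. Let $\Pi$ be the Poisson integral of the nonnegative function
$\log(B/|g|)$ on this circle. As $\log|g|$ and $\log|h|$ are subharmonic,
\[
\Pi(z_1)\leq\log\frac{B}{|g(z_1)|}=O(s^2),\qquad\log|h(z_0)|\leq\Pi(z_0).
\]
The distance from $\Gamma_s$ to this circle has order $1/N$. Hence the ratio of
the Poisson kernels at $z_0$ and $z_1$ is $O(s^6)$, and
$\log|h(z_0)|\leq O(s^8)$ uniformly in $z_0\in\Gamma_s$. Cauchy's inequality
gives $|a_n|\leq e^{O(s^8)}$ for $n\leq p^s$.
\end{proof}

\subsection{Orders of vanishing}

\begin{definition}
For $S\subset\{0,\dots,s-1\}$ put $h_S=\prod_{j\in S}\Delta^jh$. Let $\cF_s$ be
the family formed by these $2^s$ products and the $p^s$ twists $\tau_\zeta h$
with $\zeta\in\mu_s$.
\end{definition}

\begin{lemma}\label{lem:order}
Let $\Phi\neq0$ be a linear combination of members of $\cF_s$ whose
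coefficients are polynomials over $\Qb$ of degree less than $p^s$. Then
\[
\ord\Phi\leq e^{O(s)}\,[L(\Phi):L]^{m+1}.
\]
\end{lemma}

\begin{proof}
Let $T$ be an indeterminate and put $\cS=\Qb[T,zT,F_1T,\dots,F_mT]$. Thus
$yT^D\in\cS$ means that $y$ is a polynomial of degree at most $D$ in $z$ and
$F$. Say that $y\in\Qb[[z]]$ has \emph{size} at most $D$ if $yT^D$ is integral
over $\cS$. The size of a sum is at most the largest size of its terms, and the
size of a product is at most the sum of the sizes.

We claim that a series $y\neq0$ of size at most $D\geq1$ and of degree $N$ over
$L$ satisfies
\begin{equation}\label{eq:size}
\ord y=O\bigl((ND)^{m+1}\bigr).
\end{equation}
Let $Y^N+c_1Y^{N-1}+\dots+c_N$ be its minimal polynomial over $L$. Each
$c_iT^{iD}$ is integral over $\cS$. In particular $c_i\in\Qb[[z]]$, so
$\ord y\leq\ord c_N$. The integral closure of $\cS$ in its field of fractions
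$L(T)$ is a finite $\cS$-module, so some fixed nonzero element of $\cS$
multiplies it into $\cS$. Let $\gamma T^e$ be a nonzero homogeneous component
of this element. Then $\gamma c_N$ is a nonzero polynomial of degree at most
$ND+e$ in $z$ and $F$, and Theorem \ref{thm:Nishioka} gives \eqref{eq:size}.

Let $\phi$ be one of the maps $\Delta^j$ with $j<s$, or $\tau_\zeta$ with
$\zeta\in\mu_s$. Then $\phi F$ is obtained from $\Delta^sF$ by a matrix of
polynomials of degree $O(p^s)$. With $\delta=\det A_s$ we have
$\delta\,\Delta^sF=\adj(A_s)F$. Applying $\phi$ to \eqref{eq:monic} and
multiplying by $\delta^\nu$, we see that $\delta\,\phi(gh)$ has size $O(p^s)$.
So does $\delta\,\phi g\in L$. Multiply $\Phi$ by the product of all $s+p^s$
series $\delta\,\phi g$. The result has size $O(p^{2s})$, the same degree over
$L$, and order at least $\ord\Phi$. Now apply \eqref{eq:size}.
\end{proof}

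\section{Valuations invariant under twists}\label{sect:valuations}

We keep $F$, $K$ and $L$ from the previous section. For $\zeta\in\mu_s$ we have
\[
\tau_\zeta F=B_\zeta F,\qquad
B_\zeta=A_s(\zeta z)A_s(z)^{-1}\in\mathrm{GL}_m(K),
\]
so $\mu$ acts on $K[F]$ and on $L$. We show that a series whose poles are fixed
by this action satisfies a Mahler equation.

\subsection{Stable prime ideals}

The next lemma plays the part that the simplicity of Picard--Vessiot rings
plays in difference Galois theory.

\begin{lemma}\label{lem:primes}
Some nonzero $\Theta\in K[F]$ belongs to every nonzero $\mu$-stable prime ideal
of $K[F]$.
\end{lemma}

\begin{proof}
Let $\cX\subset\mathbf A^{1+m}$ be the irreducible variety over $\Qb$ with
coordinate ring $\Qb[z,F]$, and put $D=\dim\cX$.

The points $(\zeta z,\tau_\zeta F)$, $\zeta\in\mu$, are Zariski dense in
$\cX_L$. Otherwise there would be $\Qb$-independent
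$q_1,\dots,q_N\in\Qb[z,F]$ for which the space
\[
\Bigl\{c\in L^N:\sum_ic_i\,\tau_\zeta q_i=0\text{ for all }\zeta\in\mu\Bigr\}
\]
is nonzero. This space is $\mu$-stable. Its reduced echelon basis is therefore
fixed by $\mu$, and has entries in $\Qb$. Taking $\zeta=1$ contradicts the
independence of the $q_i$.

Let $\cG\subset\mathbf A^1\times\mathbf A^{m\times m}$ be the Zariski closure
over $K$ of the points $(\zeta z,B_\zeta)$. For a column $y$ with entries in an
extension of $K$, define $\psi_y$ on $\cG$ by $\psi_y(t,B)=(t,By)$. We have
shown that $\psi_F$ maps $\cG_L$ dominantly to $\cX_L$. As the characteristic
is zero, its differential has rank $D$ on a nonempty open set of smooth points.
This set contains one of the $K$-points $\gamma=(\zeta z,B_\zeta)$. In a
$K$-basis of the tangent space at $\gamma$, the entries of $d\psi_y$ are
polynomials in $y$ over $K$. Let $J(y)$ be a minor of size $D$ with
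$J(F)\neq0$, and put $\Theta=J(F)$.

Let $\mathfrak p$ be a $\mu$-stable prime ideal with
$\Theta\notin\mathfrak p$, and let $y$ be the reduction of $F$ modulo
$\mathfrak p$. Then $J(y)\neq0$, so the image of $\psi_y$ has dimension at
least $D$. By stability, all the points $(\zeta z,B_\zeta y)$ lie on the
subvariety of $\cX$ defined by $\mathfrak p\cap\Qb[z,F]$. By density, so does
the whole image of $\psi_y$. This subvariety is therefore $\cX$, which forces
$\mathfrak p=0$.
\end{proof}

\subsection{Recognising Mahler series by their poles}

Let $E\subset\Qb((z))$ be a finite extension of $L$. Let
$Y\subset\mathbf P^m_K$ be the closure of the point $(1:F_1:\dots:F_m)$, and
let $X$ be the normalisation of $Y$ in $E$. Thus $X$ is a normal projective
variety over $K$ with function field $E$.

\begin{definition}
Let $\cV$ be the set of discrete valuations of $E$ given by the prime divisors
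of $X$. A \emph{pole} of $y\in E$ is a valuation $v\in\cV$ with $v(y)<0$.
\end{definition}

These valuations are trivial on $K$, and each $y\neq0$ has $v(y)=0$ for all but
finitely many of them.

\begin{proposition}\label{prop:poles}
Assume that $\Delta E\subset E$. Then $\mu$ acts on $E$ and permutes $\cV$. If
every pole of $y\in E$ is fixed by $\mu$, then $y,\Delta y,\Delta^2y,\dots$ are
linearly dependent over $K$. This applies in particular when $y$ is integral
over $K[F]$.
\end{proposition}

\begin{proof}
By \eqref{eq:system} we have $L=(\Delta L)(z)$. The element $z$ has degree $p$
over both $\Delta L$ and $\Delta E$, and $[\Delta E:\Delta L]=[E:L]$. Comparing
degrees over $\Delta L$ gives
\[
E=(\Delta E)(z)=K\otimes_{\Delta K}\Delta E.
\]
Hence $E=(\Delta^sE)(z)$ for every $s$, and so $E$ is stable under twists.

The space $V=K+KF_1+\dots+KF_m$ satisfies $\tau_\zeta V=V$ and
$K\cdot\Delta V=V$. The first equality shows that twists act on $Y$ and $X$,
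and hence permute $\cV$. The second, with the displayed formula, identifies $X$
with its own base change along the separable extension $\Delta\colon K\to K$.
So $\Delta$ is induced by a finite \'etale morphism $X\to X$. Consequently
$v\mapsto v\circ\Delta$ maps $\cV$ to itself, with finite fibres.

If $v\circ\Delta$ is fixed by $\mu$, then so is $v$. Indeed,
$v\circ\tau_\zeta\circ\Delta=v\circ\Delta\circ\tau_{\zeta^p}=v\circ\Delta$, so
the orbit of $v$ lies in one fibre and is finite.

Only finitely many $v\in\cV$ are fixed by $\mu$. Such a $v$ is either a pole of
some $F_i$ or nonnegative on $K[F]$. In the second case, the elements of $K[F]$
of positive valuation form a $\mu$-stable prime ideal. This ideal is nonzero,
because $v$ is nontrivial on $L$. Lemma \ref{lem:primes} then gives
$v(\Theta)>0$.

Let $Z$ be the sum of the prime divisors fixed by $\mu$. For $N\geq0$, the space
\[
H^0(X,NZ)=\{u\in E: v(u)\geq-N\text{ if $v$ is fixed},\
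v(u)\geq0\text{ otherwise}\}
\]
has finite dimension over $K$. It is stable under $\Delta$, since
$v\circ\Delta$ is not fixed when $v$ is not fixed. If all poles of $y$ are
fixed, then $y$ lies in this space for large $N$, and the linear dependence
follows.

Finally, the poles of elements of $V$ form a finite $\mu$-stable set, so each
of them is fixed. An element integral over $K[F]$ has no other poles.
\end{proof}

\section{Naive versions of the criteria}\label{sect:naive}

Before completing the proof, we record what goes wrong when a hypothesis of
Theorem \ref{thm:main} or Theorem \ref{thm:nonlinear} is removed.

\begin{example}
A Mahler series which is algebraic over $\C(z)$ is rational
\cite[Theorem 5.1.7]{Nishioka}. So $\sqrt{1-4z}\in\Z[[z]]$ shows that Theorem
\ref{thm:main} needs convergence in the unit disc. The series $\sqrt{1-z}$
shows that rational coefficients are not enough.
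\end{example}

\begin{example}
The classical duplication formulas for $\vartheta(z)=\sum_{n\in\Z}z^{n^2}$ give
\[
\vartheta(z)^2-2\vartheta(z)\vartheta(z^4)+2\vartheta(z^4)^2=\vartheta(z^2)^2.
\]
The coefficients are bounded and the set of squares is not automatic. By
Theorem \ref{thm:ABS}, $\vartheta$ is not $2$-Mahler. Thus Theorem
\ref{thm:nonlinear} is false without conditions (i) and (ii).
\end{example}

\begin{example}
The product $f=\prod_{j\geq0}(1-z^{p^j})^{-(j+1)}$ converges in the unit disc
and satisfies
\[
(1-z)f(z)f(z^{p^2})=f(z^p)^2,
\]
an equation for which condition (i) holds. As $t\to0^+$, the function
$\log f(e^{-t})$ has order $\log^3(1/t)$. Hence $\log a_n$ is $o(n)$ but not
$O(\log^2n)$, and $f$ is not Mahler by Theorem \ref{thm:ABS}. So Theorem
\ref{thm:main} does not extend to all solutions of such nonlinear equations.
\end{example}

\section{The criterion for regularity}\label{sect:criterion}

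We now prove Theorem \ref{thm:main}. We expect that the restriction on the base
comes only from the method.

\begin{conjecture}
Theorem \ref{thm:main} holds for every integer $k\geq2$.
\end{conjecture}

\subsection{Producing linear relations}

Let $h$ satisfy the assumptions of Theorem \ref{thm:main}. We use the notation
of Section \ref{sect:estimates}, whose three lemmas combine as follows.

\begin{proposition}\label{prop:relations}
There is an integer $C_0$ with the following property for all large $s$. Any
$s^{C_0}$ members of $\cF_s$ which generate an extension of $L$ of degree at
most $(2\nu)^s$ are linearly dependent over $K$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hthin}, $h$ is thin. Let $M$ be the corresponding group. For
$w=r_1\dots r_s$, the identities \eqref{eq:cartier} give
\[
\Lambda_wh_S=\Lambda_{r_s}\bigl(h^{\epsilon_{s-1}}\cdots
\Lambda_{r_2}\bigl(h^{\epsilon_1}\Lambda_{r_1}(h^{\epsilon_0})\bigr)\cdots\bigr),
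\]
where $\epsilon_j$ is $1$ for $j\in S$ and $0$ otherwise. So all these sections
belong to $M$. Their first $p^{s^2}$ coefficients are coefficients of $h_S$ of
index less than $p^{s^2+s}$. By Lemma \ref{lem:growth}, these are at most
$e^{O(s^{17})}$ in absolute value. By Lemma \ref{lem:rank}, there are
$R=s^{O(1)}$ series $G_1,\dots,G_R$ whose $\Q$-span contains every
$\Lambda_wh_S$ with $|w|=s$, modulo $z^{p^{s^2}}$.

By \eqref{eq:cartier},
\[
h_S=\sum_{|w|=s}z^{[w]}\Delta^s\Lambda_wh_S,\qquad
\tau_\zeta h=\sum_{|w|=s}(\zeta z)^{[w]}\Delta^s\Lambda_wh
\quad(\zeta\in\mu_s).
\]
Hence each $y\in\cF_s$ satisfies a congruence
\[
y\equiv\sum_{i=1}^RP_{y,i}(z)\,\Delta^sG_i\pmod{z^{p^{s^2}}},
\qquad P_{y,i}\in\Qb[z],\quad\deg P_{y,i}<p^s.
\]
Take any $2R+1$ members $y$. We seek polynomials $q_y$ of degree less than
$p^s$ such that $\sum_yq_yP_{y,i}=0$ for every $i$. There are $(2R+1)p^s$
unknowns and at most $2Rp^s$ linear equations, so a nonzero solution exists.
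The series $\Phi=\sum_yq_y\,y$ then has order at least $p^{s^2}$. If it were
nonzero, Lemma \ref{lem:order} and the assumption on the degree would give
$\ord\Phi\leq e^{O(s)}$. Therefore $\Phi=0$ for large $s$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the products in $\cF_s$ to show that $h\in\M_p$, and then the twists to
control the poles of $h$.

\begin{description}
\item[The series $h$ belongs to $\M_p$.]
Put $E_j=L(h,\dots,\Delta^{j-1}h)$, with $E_0=L$. Each $\Delta^jh$ has degree
at most $\nu$ over $L$, so $[E_s:L]\leq\nu^s$. If $\Delta^jh\notin E_j$ for
every $j$, then the $2^s$ products $h_S$ are linearly independent over $L$.
For large $s$ this contradicts Proposition \ref{prop:relations}.

Hence $\Delta^jh\in E_j$ for some $j$. The finite extension $E=E_j$ of $L$
contains $h$ and satisfies $\Delta E\subset E$. By \eqref{eq:monic} and
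Proposition \ref{prop:poles}, the series $gh$ is Mahler. So $h=gh/g\in\M_p$.

\item[The series $h$ is Mahler.]
We now know that $\nu=1$, so $h\in L$ by \eqref{eq:system}. Take $E=L$ in
Section \ref{sect:valuations}, and let $b$ be the number of poles of $h$. Every
twist of $h$ also has $b$ poles. By Proposition \ref{prop:relations}, for large
$s$ the $K$-span of the $\tau_\zeta h$ with $\zeta\in\mu_s$ has a basis
consisting of at most $s^{C_0}$ twists. A pole of an element of this span is a
pole of an element of the basis.

Therefore the $\mu_s$-orbit of any pole $v$ of $h$ has at most $bs^{C_0}$
elements. Since $\mu_s$ has order $p^s$, the stabiliser of $v$ in $\mu$ is
infinite, so it is all of $\mu$. By Proposition \ref{prop:poles}, $h$ is
Mahler.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
Let $h\in\Z[[z]]$ be algebraic over $\M_p$. By \eqref{eq:system} it is
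algebraic over the ring of convergent power series, so its radius of
convergence is positive. If the radius is less than $1$, then $h$ belongs to
the first class of Theorem \ref{thm:ABS} and is neither regular nor automatic.
Otherwise $h$ is Mahler by Theorem \ref{thm:main}, and Theorem \ref{thm:ABS}
applies. Conversely, regular series are Mahler and have polynomially bounded
coefficients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotients}]
Part (a) follows from Theorem \ref{thm:main} and Corollary
\ref{cor:criterion}, since $f/g\in\Z[[z]]\cap\M_p$.

For the other parts, suppose that $h\in\Z[[z]]$ is meromorphic in the unit disc
and satisfies a monic equation with regular coefficients. Then $h$ is
holomorphic there and $|h(z)|=O((1-|z|)^{-c})$ for some $c$. Its coefficients
are thus polynomially bounded, and $h$ is regular by Corollary
\ref{cor:criterion}. In (b), the condition on the zeros makes $h$ holomorphic
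in the disc, so this applies. In (c), an integral element of the field of
fractions is meromorphic in the disc, and it lies in $\Z[[z]]$ because that
ring is factorial.
\end{proof}

\end{document}
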